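\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Asymptotics for the small zeros of the polynomials of random multispin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recurrence $P_n=P_{n-1}-ta_nP_{n-p-1}$ with independent positive coefficients whose distribution has period $p+1$. The reciprocals of the zeros give the spectrum of a disordered free-fermion chain with $(p+1)$-spin interactions, for which Alcaraz, Hoyos and Pimenta predicted the low energy phase diagram. We prove their predictions for the scaling of the spectrum, for every $p$. Near the origin the asymptotic zero distribution has either a Dyson singularity or a power behavior with an explicit exponent. For identically distributed coefficients the mass of $(0,x]$ is asymptotic to $p\Var(\log a_1)/\log^2x$. We also find the limit law of the smallest zeros in this case, and show that it is different for each $p$.
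\end{abstract}

\section{Introduction}

The polynomials given by
\[ P_n(t)=P_{n-1}(t)-ta_nP_{n-2}(t), \qquad P_0=P_{-1}=1, \]
with $a_n>0$, are up to a change of variable the characteristic polynomials of Jacobi matrices with zero diagonal. With random $a_n$ they describe the disordered harmonic chain \cite{Dyson} and the random transverse field Ising chain \cite{Fisher,FY}. Dyson \cite{Dyson} found in a solvable example that the fraction of eigenvalues in $(-\varepsilon,\varepsilon)$ is of order $1/\log^2\varepsilon$. Kotowski and Vir\'ag \cite{KV} proved this, with the exact constant, for all independent and identically distributed (i.i.d.) coefficients with $0<\Var\log a_n<\infty$, and they obtained the limit law of the smallest eigenvalues. If the even and the odd coefficients have different logarithmic means, one finds a power of $\varepsilon$ instead; see Dorsch and Schulz-Baldes \cite{DS} and De Moor, Sadel and Schulz-Baldes \cite{DSS}.

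Our subject is the corresponding recurrence of arbitrary order. Let $p\geq1$ and $m=p+1$, and define
\begin{equation} \label{rec}
 P_n(t)=P_{n-1}(t)-ta_nP_{n-m}(t), \qquad n\geq 1,
\end{equation}
with $P_n=1$ for $n\leq0$. The reversed polynomial
\[ Q_n(x)=x^{\lceil n/m\rceil}P_n(1/x) \]
is monic and has positive zeros $x_{n,1}<x_{n,2}<\cdots<x_{n,\lceil n/m\rceil}$. Consider the Hamiltonian $-\sum_{i=1}^n\lambda_ih_i$, where $h_i^2=1$ and the operators $h_i,h_j$ anticommute for $0<|i-j|\leq p$ and commute otherwise. If $a_i=\lambda_i^2$, then its eigenvalues are $\pm\sqrt{x_{n,1}}\pm\sqrt{x_{n,2}}\pm\cdots$. This was discovered by Fendley \cite{Fendley} for $p=2$ and extended to all $p$ by Alcaraz and Pimenta \cite{AP}, who showed that the same polynomials solve a family of parafermionic chains. In particular the spectral gap is $2\sqrt{x_{n,1}}$.

Alcaraz, Hoyos and Pimenta \cite{AHP2} considered independent couplings whose distribution depends on the index modulo $m$, with emphasis on $p=2$. From a renormalization group calculation and numerical work they predicted the following. Phase transitions occur where two or more sublattices share the largest mean of $\log\lambda_i$. If one of these sublattices is random, then the logarithm of the gap is of order $-\sqrt n$, also at the multicritical points. Next to the transitions there are Griffiths phases, in which the gap decreases like a power of $n$. If the competing sublattices are not random, then weak disorder on the remaining one is irrelevant, whereas strong disorder gives a line of critical points with a varying exponent. We know of no proof of these predictions for any $p\geq2$. The proofs for $p=1$ rest on a symmetric matrix and on the action of $2\times2$ transfer matrices on a circle, and for $p\geq 2$ the recurrence \eqref{rec} belongs to a non-symmetric banded Hessenberg matrix. For such matrices the global zero distribution has been studied by Delvaux and L\'opez Garc\'{\i}a \cite{DL} and Loureiro and Van Assche \cite{LVA} for (asymptotically) periodic coefficients, and by L\'opez-Garc\'{\i}a and Prokhorov \cite{LP} for random ones.

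We determine the behavior of the small zeros in all these regimes and for every $p$. Section 2 contains the deterministic tools. In Section 3 we construct the asymptotic zero distribution and compare it with the zeros for a finite degree. The first main result is in Section 4: at a transition with a random competing sublattice, the smallest zeros are governed by Brownian last passage percolation around a cycle, and the zero distribution has a Dyson singularity. For i.i.d.\ couplings the fraction of the energies $\sqrt{x_{n,i}}$ below $\varepsilon$ is asymptotic to
\[ \frac{p\,\Var(\log\lambda_1)}{\log^2\varepsilon}, \]
which for $p=1$ is the theorem of \cite{KV}. The second main result is in Section 5, where we compute the exponent in the Griffiths phases and at all remaining transitions, and find the exact strength of disorder at which the critical exponent starts to vary.

\section{Some properties of the polynomials}

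In this section the $a_n$ are arbitrary positive numbers. We write
\[ a_j(k)=a_{m(k-1)+j}, \quad 1\leq j\leq m, \qquad\qquad n_k=m(k-1)+1. \]
We call $(a_j(k))_{k\geq1}$ the $j$th \emph{sublattice} and $(a_1(k),\ldots,a_m(k))$ the $k$th \emph{cell}.

\subsection{Explicit formula}
Induction in \eqref{rec} gives the known formula \cite{AP}
\begin{equation} \label{explicit}
 P_n(t)=\sum_{S}(-t)^{|S|}\prod_{s\in S}a_s,
\end{equation}
where $S$ runs over the subsets of $\{1,\ldots,n\}$ whose elements are at least $m$ apart. Let $n=m(K-1)+j$ with $1\leq j\leq m$, so that the degree is $K$. If we write the $r$th element of $S$ as $m(r-1)+h_r$, then we find $(-1)^KQ_n(-x)=\sum_{i=0}^Kq_ix^i$ with
\begin{equation} \label{coef}
 q_i=\sum_{1\leq h_1\leq\cdots\leq h_{K-i}\leq j+mi}\ \prod_{r=1}^{K-i}a_{m(r-1)+h_r}.
\end{equation}
In particular, the product of the zeros of $Q_{n_K}$ is $a_1(1)\cdots a_1(K)$.

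\subsection{Interlacing}
The following interlacing property is known, see \cite{EV,DL}. We include the short proof.

\begin{lemma} \label{lem:inter}
The zeros $t_{n,1}<t_{n,2}<\cdots$ of $P_n$ are positive and simple. With the conventions $t_{n,0}=0$ and $t_{n,i}=\infty$ for $i>\deg P_n$, one has
\[ t_{n-m,i-1}<t_{n,i}<t_{n-1,i}, \qquad 1\leq i\leq\deg P_n. \]
\end{lemma}

\begin{proof}
Let $K=\deg P_n\geq 1$ and assume the result for all smaller indices. If $i\leq K$ and $t_{n-1,i}$ is finite, then
\[ t_{n-m,i-1}\leq t_{n-1-m,i-1}<t_{n-1,i}<t_{n-2,i}\leq t_{n-m,i}. \]
If $t_{n-1,i}$ is infinite, then $i=K$, and $t_{n-m,K-1}$ is finite. Hence the $K$ intervals $(t_{n-m,i-1},t_{n-1,i})$ are nonempty and disjoint. At the left endpoint of the $i$th interval $P_n=P_{n-1}$ has sign $(-1)^{i-1}$. At a finite right endpoint $P_n=-ta_nP_{n-m}$ has sign $(-1)^i$, and at infinity $P_n$ has sign $(-1)^K$. So each interval contains one zero.
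\end{proof}

For $x>0$, let $\chi_n(x)$ be the number of zeros of $Q_n$ in $(x,\infty)$, with $\chi_n=0$ for $n\leq 0$. The lemma gives
\begin{equation} \label{chi}
 \chi_{n-1}(x)\leq\chi_n(x)\leq\chi_{n-m}(x)+1.
\end{equation}
We will work mostly with
\[ N_K(x)=K-\chi_{n_K}(x), \]
the number of zeros of $Q_{n_K}$ in $(0,x]$. Then $N_0=0$ and $N_{K+1}(x)-N_K(x)\in\{0,1\}$. We write $N_K^{(k)}$ for the same quantity after the first $k$ cells have been deleted from the sequence of coefficients.

\begin{lemma} \label{lem:cut}
For $K,K'\geq0$ and $x>0$ one has
\[ \bigl|N_{K+K'}(x)-N_K(x)-N_{K'}^{(K)}(x)\bigr|\leq p. \]
\end{lemma}

\begin{proof}
Let $K,K'\geq1$ and $n=n_{K+K'}$. Decrease the $p$ coefficients $a_2(K),\ldots,a_m(K)$, one after the other, to a small value $\eta>0$. Suppose that $x$ is not a zero of $Q_n$ at the beginning or the end of any of these $p$ steps. During one step $Q_n(x)$ is an affine function of the moving coefficient, so it vanishes at most once. The zeros are real and simple and move continuously, hence the number of zeros in $(0,x]$ changes by at most one. The total change is therefore at most $p$, and by right continuity this is true for every $x$.

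By \eqref{explicit}, as $\eta\to0$ the polynomial tends to the product of the two polynomials whose zeros are counted by $N_K$ and $N_{K'}^{(K)}$. This gives the inequality when $x$ is not a zero of the product, and right continuity gives it for all $x$.
\end{proof}

\subsection{A recurrence along one sublattice}
The small zeros are best studied through the polynomials
\[ R_k(x)=\frac{(-x)^kP_{n_k}(1/x)}{a_1(1)\cdots a_1(k)}=\prod_{i=1}^k\left(1-\frac{x}{x_{n_k,i}}\right). \]
For $1\leq k\leq l$ we define
\begin{equation} \label{w}
 w(k,l)=\frac{1}{a_1(k)\cdots a_1(l)}\sum_{2\leq h_k\leq\cdots\leq h_{l-1}\leq m}\ \prod_{r=k}^{l-1}a_{h_r}(r),
\end{equation}
where the sum equals $1$ if $k=l$.

\begin{lemma} \label{lem:sub}
Let $x>0$ and suppose that $f_n=f_{n-1}-a_nf_{n-m}/x$ for $n\geq1$, with real initial values such that $f_n\geq f_{1-m}$ for $1-m\leq n\leq0$. Then $\rho_k=(-x)^kf_{n_k}/(a_1(1)\cdots a_1(k))$ satisfies
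\begin{equation} \label{subineq}
 \rho_l\leq\rho_{l-1}-x\sum_{k=1}^lw(k,l)\rho_{k-1}, \qquad l\geq 1.
\end{equation}
Equality holds if all initial values are equal, so that
\begin{equation} \label{subrec}
 R_l(x)=R_{l-1}(x)-x\sum_{k=1}^lw(k,l)R_{k-1}(x).
\end{equation}
\end{lemma}

\begin{proof}
For $y_j(k)=(-x)^kf_{m(k-1)+j}$ the recurrence reads
\[ y_1(l)=a_1(l)y_1(l-1)-xy_m(l-1), \qquad y_j(k)=y_1(k)+\sum_{h=2}^ja_h(k)y_h(k-1). \]
Iterate the second relation, starting from $y_m(l-1)$, and use $y_h(0)\geq y_1(0)$ at the end. This gives
\[ y_m(l-1)\geq\sum_{k=1}^ly_1(k-1)\sum_{2\leq h_k\leq\cdots\leq h_{l-1}\leq m}\ \prod_{r=k}^{l-1}a_{h_r}(r), \]
with equality if the $y_h(0)$ are equal. Insert this in the first relation and divide by $a_1(1)\cdots a_1(l)$.
\end{proof}

The equality \eqref{subrec} will be used to exclude small zeros. The inequality \eqref{subineq} produces small zeros, by the following criterion. Put
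\[ V_\ell=\max_{1\leq u\leq\ell}\ \sum_{1\leq k\leq u\leq l\leq\ell}w(k,l), \]
and let $V_\ell^{[s]}$ be the same quantity for the shifted sequence $(a_{s+n})_{n\geq1}$.

\begin{lemma} \label{lem:force}
Let $i,\ell\geq1$ and $K\geq im(\ell+1)$. Suppose that $xV_\ell^{[s]}>1$ for the $im^2$ shifts $s=mb(\ell+1)+j$, where $0\leq b<im$ and $1\leq j\leq m$. Then $N_K(x)\geq i$.
\end{lemma}

\begin{proof}
After decreasing $x$ slightly we may assume that it is not a zero of any $Q_n$. Then $P_n(1/x)$ has sign $(-1)^{\chi_n(x)}$. Call $n$ a \emph{jump} if $\chi_n(x)=\chi_{n-1}(x)+1$. Jumps are positive integers, and by \eqref{chi} they are at least $m$ apart. The interval $(n_{k-1},n_k]$ contains one jump if $N_k(x)=N_{k-1}(x)$, and none otherwise.

Suppose that $N_K(x)<i$. Divide the indices $k=1,\ldots,im(\ell+1)$ into $i$ runs of length $m(\ell+1)$. In one of these runs every interval $(n_{k-1},n_k]$ contains a jump $n_{k-1}+j_k$. The numbers $j_k\in\{1,\ldots,m\}$ are nondecreasing along the run, so they change at most $m-1$ times. Hence $j_k$ has a constant value $j$ on one of the $m$ blocks $b(\ell+1)<k\leq(b+1)(\ell+1)$ which make up the run. With $s=mb(\ell+1)+j$, this means that $s+n_0,s+n_1,\ldots,s+n_\ell$ are consecutive jumps.

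Put $f_n=\pm P_{s+n}(1/x)$, with the sign for which $f_{1-m}>0$. Since $s+1-m$ is a jump, we have $f_n<0$ for $1-2m\leq n\leq-m$, and \eqref{rec} shows that $f_n>f_{n-1}$ for $2-m\leq n\leq0$. So Lemma \ref{lem:sub} applies to the shifted coefficients. The positions of the jumps show that $\rho_0,\ldots,\rho_\ell$ are positive, and then they decrease by \eqref{subineq}. Summing \eqref{subineq} over $u\leq l\leq\ell$ gives
\[ 0<\rho_\ell\leq\rho_{u-1}\Bigl(1-x\sum_{1\leq k\leq u\leq l\leq\ell}w(k,l)\Bigr) \]
for every $u$, where $w$ belongs to the shifted sequence. This contradicts $xV_\ell^{[s]}>1$.
\end{proof}

\section{The asymptotic zero distribution}

From now on the $a_n$ are independent positive random variables, and the distribution of $a_n$ depends only on $n$ modulo $m$. The cells are then i.i.d. As in \cite{KV} for $p=1$, the zero distribution can be read off from chains of finite length, with an error which is uniform in $x$.

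\begin{theorem} \label{thm:dist}
There is a non-random probability measure $\nu$ on $(0,\infty)$ such that, almost surely, the normalized zero counting measures of $Q_n$ converge weakly to $\nu$. It does not change under a cyclic permutation of the sublattices. The function $F(x)=\nu((0,x])$ satisfies
\begin{equation} \label{mean}
 |\E N_K(x)-KF(x)|\leq p, \qquad K\geq1,\ x>0.
\end{equation}
Furthermore, for integers $r,i\geq1$,
\begin{equation} \label{tail}
 \Prob\bigl(N_K(x)\geq i(r+p)\bigr)\leq\Prob\bigl(N_K(x)\geq r\bigr)^i.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cut}, the sequence $\E N_K(x)+p$ is subadditive and $\E N_K(x)-p$ is superadditive. Hence $F(x)=\lim\E N_K(x)/K$ exists and \eqref{mean} holds. Being a uniform limit of distribution functions on $(0,\infty)$, the function $F$ is one too.

The same lemma shows that $N_{bK}(x)$ differs by at most $bp$ from a sum of $b$ independent copies of $N_K(x)$. Apply the strong law of large numbers as $b\to\infty$, and then let $K\to\infty$. Since the increments of $N_k(x)$ are bounded, we get $N_k(x)/k\to F(x)$ almost surely, simultaneously for all rational $x$. By \eqref{chi} this gives the weak convergence along all $n$. By \eqref{explicit}, $P_n$ does not change when $a_1,\ldots,a_n$ are put in reverse order. Thus \eqref{chi} also shows that deleting at most $m$ coefficients at the beginning changes $\chi_n$ by at most one, which gives the cyclic invariance.

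Let $\tau$ be the first $k$ with $N_k(x)=r$. This is a stopping time for the sequence of cells. If $N_K(x)\geq r+r'+p$, then $\tau\leq K$, and Lemma \ref{lem:cut} gives $N_K^{(\tau)}(x)\geq N_{K-\tau}^{(\tau)}(x)\geq r'$. Therefore
\[ \Prob(N_K(x)\geq r+r'+p)\leq\Prob(N_K(x)\geq r)\,\Prob(N_K(x)\geq r'), \]
and \eqref{tail} follows by induction.
\end{proof}

By \eqref{tail}, every tight family of variables $N_K(x)$ is uniformly integrable. So if $K=K(x)$ is chosen in such a way that $N_K(x)$ converges in distribution to a finite random variable $\mathcal N$ as $x\to0$, then $\E\mathcal N<\infty$ and
\begin{equation} \label{transfer}
 \limsup_{x\to0}|K(x)F(x)-\E\mathcal N|\leq p.
\end{equation}

For the rest of the paper we assume that the means $\mu_j=\E\log a_j$ exist and are finite. A sublattice $j$ is \emph{dominant} if $\mu_j=\max_h\mu_h$. We number the sublattices so that the first one is dominant, which has no effect on $F$, and we denote the dominant sublattices by
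\[ 1=\delta_1<\delta_2<\cdots<\delta_d\leq m. \]
There are three possibilities. Section 4 treats the case where $d\geq2$ and some dominant sublattice is random. Section 5 treats the case $d=1$, and the case where $d\geq2$ and all dominant sublattices are constant.

\section{Logarithmic behavior near the origin}

In this section all $\log a_j$ have finite variance, and $\sigma_i^2=\Var\log a_{\delta_i}$. For bounded functions $f=(f_1,\ldots,f_d)$ on $[0,1]$ we put $f_{h+d}=f_h$ and
\[ L_r(f)=\sup_{0=s_0\leq s_1\leq\cdots\leq s_r=1}\ \sum_{h=1}^r\bigl(f_h(s_h)-f_h(s_{h-1})\bigr). \]
This is the last passage functional of Glynn and Whitt \cite{GW}, except that the same $d$ functions are used over and over. Let $W=(W_1,\ldots,W_d)$ be independent Brownian motions with variances $\sigma_1^2,\ldots,\sigma_d^2$, and write $L_r=L_r(W)$.

\begin{theorem} \label{thm:small}
Fix $1\leq j\leq m$, let $d_j$ be the number of dominant sublattices among $1,\ldots,j$, and let $n=m(K-1)+j$. Then, as $K\to\infty$,
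\[ \left(-\frac{\log x_{n,i}}{\sqrt K}\right)_{i\geq1}\longrightarrow\bigl(L_{d_j+di}-L_{d_j+d(i-1)}\bigr)_{i\geq1} \]
in the sense of finite dimensional distributions.
\end{theorem}

\begin{proof}
We compute the smallest zeros from the lowest coefficients of $Q_n$, an idea which was used numerically in \cite{AHP1}. The coefficient $q_i$ is an elementary symmetric function of the zeros, so it lies between $\prod_{l>i}x_{n,l}$ and $K^i\prod_{l>i}x_{n,l}$. For fixed $i$ this gives
\[ \log x_{n,i}=\log q_{i-1}-\log q_i+\mathcal O(\log K). \]
For $h\geq1$ let $S_h(k)=\sum_{r=1}^k(\log a_{m(r-1)+h}-\mu_1)$. Put $H=j+mi$ and
\[ M_i=\max_{0=k_0\leq k_1\leq\cdots\leq k_H=K-i}\ \sum_{h=1}^H\bigl(S_h(k_h)-S_h(k_{h-1})\bigr). \]
The sum \eqref{coef} has at most $(K+1)^H$ terms, and the logarithm of the largest one is $(K-i)\mu_1+M_i$. Hence
\begin{equation} \label{logzero}
 -\log x_{n,i}=M_i-M_{i-1}+\mathcal O(\log K).
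\end{equation}

Call $h$ dominant if its class modulo $m$ is dominant, and let $M_i'$ be the maximum restricted by $k_h=k_{h-1}$ for all other $h$. For $h$ not dominant, let $h'$ be the largest dominant index below $h$, and put $T_h=S_h-S_{h'}$. Replacing each such $h$ by $h'$ keeps a sequence $h_1\leq h_2\leq\cdots$ nondecreasing, so
\[ 0\leq M_i-M_i'\leq\sum_{\substack{h\leq H\\ h\text{ not dominant}}}\ \max_{0\leq k\leq k'\leq K}\bigl(T_h(k')-T_h(k)\bigr). \]
Each $T_h$ is a random walk with negative drift and finite variance. Fix $\eta>0$. With probability tending to one, all its increments with $k'-k\geq\eta K$ are negative. The other increments are bounded by the oscillation of the centered walk over $\eta K$ steps. By Donsker's theorem, letting $\eta\to0$, we find that $(M_i-M_i')/\sqrt K\to0$ in probability.

There are $d_j+di$ dominant indices $h\leq H$, and $S_{h+m}(k)=S_h(k+1)-S_h(1)$. So Donsker's theorem gives $M_i'/\sqrt K\to L_{d_j+di}$ in distribution, jointly for finitely many $i\geq0$. Now use \eqref{logzero}.
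\end{proof}

For $j=1$ we denote the limits by $g_i=L_{di+1}-L_{d(i-1)+1}$, and we let $\mathcal N(u)$ be the number of $i\geq1$ with $g_i>u$.

\begin{theorem} \label{thm:dyson}
Suppose that $d\geq2$ and that $\sigma_1,\ldots,\sigma_d$ are not all zero. Then
\[ \lim_{x\to0}F(x)\log^2x=\kappa, \qquad\text{where}\quad \kappa=\lim_{u\to0}u^2\,\E\mathcal N(u)\in(0,\infty) \]
depends only on $\sigma_1,\ldots,\sigma_d$. If $\sigma_1=\cdots=\sigma_d=\sigma$, then $\kappa=(d-1)\sigma^2$. If $d=2$, then $\kappa=(\sigma_1^2+\sigma_2^2)/2$.
\end{theorem}

\begin{proof}
We have
\begin{equation} \label{lip}
 |L_r(f)-L_r(\tilde f)|\leq2r\|f-\tilde f\|_\infty,
\end{equation}
and $L_r(\tilde f)$ is bounded in $r$ when $\tilde f$ is Lipschitz. Hence $L_r(f)=o(r)$ for continuous $f$. The $g_i$ are nonnegative, and by Theorem \ref{thm:small} they are almost surely nonincreasing. It follows that $g_i\to0$, so that $\mathcal N(u)$ is finite for $u>0$.

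Take $u>0$ such that $\Prob(g_i=u)=0$ for all $i$. This excludes only countably many values. With $K=\lfloor u^{-2}\log^2x\rfloor$, Theorem \ref{thm:small} gives
\[ \lim_{x\to0}\Prob(N_K(x)\geq i)=\Prob(g_i>u)=\Prob(\mathcal N(u)\geq i). \]
By \eqref{transfer}, all limit points of $F(x)\log^2x$ are within $pu^2$ of the finite number $u^2\E\mathcal N(u)$. Since $u$ can be arbitrarily small, there is a finite limit $\kappa$, and
\begin{equation} \label{Nu}
 |\E\mathcal N(u)-\kappa u^{-2}|\leq p.
\end{equation}
By monotonicity this holds for every $u>0$.

If $\kappa=0$, then \eqref{Nu} shows that only finitely many $g_i$ are nonzero, so $L_r$ is almost surely bounded in $r$. On the other hand there is an $h\in\{2,\ldots,d\}$ with $\sigma_1^2+\sigma_h^2>0$, and $L_{di+1}-L_1$ is at least the sum of the increments of $W_h-W_1$ over any $i$ disjoint intervals. These sums are unbounded, because Brownian motion has infinite variation. Hence $\kappa>0$.

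To compute $\kappa$, define for $c>0$
\begin{equation} \label{Phi}
 \Phi_c(f)=\sup_{i\geq0}\bigl(L_{di+1}(f)-ci\bigr).
\end{equation}
Since the $g_i$ are nonincreasing, $\Phi_c(W)=L_1+\sum_i\max(g_i-c,0)$. Thus $\Phi_c(W)-\Phi_1(W)=\int_c^1\mathcal N(u)\,du$, and \eqref{Nu} gives
\[ \kappa=\lim_{c\to0}c\,\E\bigl(\Phi_c(W)-\Phi_1(W)\bigr). \]
If all $\sigma_i=1$, then this limit is $d-1$ by Lemma \ref{lem:queue} below. Multiplying $W$ by $\sigma$ multiplies $\kappa$ by $\sigma^2$. Finally, for $d=2$ the $g_i$ are functionals of $W_2-W_1$, so $\kappa$ depends only on $\sigma_1^2+\sigma_2^2$.
\end{proof}

For i.i.d.\ coefficients we have $d=p+1$, and $\kappa=p\Var\log a_1$. With $a_n=\lambda_n^2$ and $x=\varepsilon^2$ this is the formula in the introduction. Theorem \ref{thm:small} confirms the scale $\sqrt n$ for the logarithm of the gap, which \cite{AHP2} predicts to be common to all these transitions. For $d=2$ the variable $g_1$ is the largest rise of a Brownian motion on $[0,1]$, which is the law known from the Ising chain \cite{FY,KV}. At a multicritical point the limit law is a different one.

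\begin{theorem} \label{thm:law}
Let $G_d$ denote the variable $g_1$ for $\sigma_1=\cdots=\sigma_d=1$. If $2\leq d<d'$, then $G_{d'}$ is not distributed as a constant multiple of $G_d$.
\end{theorem}

\begin{proof}
Take independent standard Brownian motions $B_1,B_2,\ldots$. We can realize all the $G_d$ together as
\[ G_d=\max_{0\leq s_1\leq\cdots\leq s_d\leq1}\ \sum_{h=2}^d\bigl((B_h-B_1)(s_h)-(B_h-B_1)(s_{h-1})\bigr). \]
This is the maximum of a continuous centered Gaussian process whose largest variance is $2$. The Borell--TIS inequality \cite[Theorem 2.1.1]{AT} gives $\Prob(G_d>\E G_d+y)\leq e^{-y^2/4}$, and $G_d\geq B_2(1)-B_1(1)$. So $y^{-2}\log\Prob(G_d>y)\to-1/4$ for every $d$, and the multiple would have to be $1$. But $G_{d'}\geq G_d$, with strict inequality on the event $B_{d+1}(1)-B_1(1)>G_d$, which has positive probability.
\end{proof}

It remains to prove the lemma which gave the value of $\kappa$. We use the closed cycle of exponential queues, whose stationary distribution is classical \cite{GN}, and the path formula for queues in series (compare \cite{GW}).

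\begin{lemma} \label{lem:queue}
If $d\geq2$ and $\sigma_1=\cdots=\sigma_d=1$, then for every $c>0$
\[ \frac{d-1}{c}-c\leq\E\Phi_c(W)\leq\frac{d-1}{c}. \]
\end{lemma}

\begin{proof}
Let $\Pi_1,\ldots,\Pi_d$ be independent Poisson processes of rate one, with $\Pi_{h+d}=\Pi_h$ for $h\in\mathbb Z$, and let $M$ be a positive integer. Consider integer valued processes $Y_h(t)$, $h\in\mathbb Z$, with $Y_h\leq Y_{h-1}$, $Y_{h+d}=Y_h-M$ and $Y_1(0)=0$. At each point of $\Pi_h$ the value $Y_h$ is replaced by $\min(Y_h+1,Y_{h-1})$. The $d$ queue lengths $Y_{h-1}-Y_h$ form a Markov chain on the $d$-tuples of nonnegative integers with sum $M$. In each state the total incoming rate and the total outgoing rate both equal the number of nonempty queues. So the uniform distribution is stationary, and we use it as initial distribution, independently of the $\Pi_h$. A given queue is then empty with probability $\binom{M+d-2}{d-2}/\binom{M+d-1}{d-1}$, and therefore
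\begin{equation} \label{idle}
 \E\bigl(T-Y_1(T)\bigr)=T\,\frac{d-1}{M+d-1}.
\end{equation}

We claim that $Y_r(t)=\min_{h\leq r}\bigl(Y_h(0)+D_{h,r}(t)\bigr)$, where
\[ D_{h,r}(t)=\min_{0=s_{h-1}\leq s_h\leq\cdots\leq s_r=t}\ \sum_{k=h}^r\bigl(\Pi_k(s_k)-\Pi_k(s_{k-1})\bigr). \]
Indeed, denote the right hand side by $\hat Y_r(t)$. It is nonincreasing in $r$, equals $Y_r$ at time $0$, and is constant between the Poisson points. At a point $t$ of $\Pi_k$ one has
\[ \hat Y_r(t)=\min_{h\leq r}\bigl(\hat Y_h(t-)+\mathbf 1_{\{h\equiv k \bmod d\}}\bigr), \]
which by the monotonicity in $h$ is the rule that defines $Y_r$.

Now $Y_{1-di}(0)=iM$, and for $1-di\leq h<1-d(i-1)$ we have $Y_h(0)\geq(i-1)M$ and $D_{h,1}\geq D_{1-di,1}$. So $Z=\min_{i\geq0}\bigl(iM+D_{1-di,1}(T)\bigr)$ satisfies $Z-M\leq Y_1(T)\leq Z$. Take $T=(M/c)^2$ and $f^T_h(s)=(Ts-\Pi_h(Ts))/\sqrt T$. Then $\Phi_c(f^T)=(T-Z)/\sqrt T$, and \eqref{idle} shows that all limit points of $\E\Phi_c(f^T)$, as $M\to\infty$, lie between $(d-1)/c-c$ and $(d-1)/c$.

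We finish by showing that $\E\Phi_c(f^T)\to\E\Phi_c(W)$. If $f$ is continuous, then $c\mapsto\Phi_c(f)$ is finite and convex on $(0,\infty)$, hence continuous. If $\|f-\tilde f\|_\infty\leq\eta<c/(2d)$, then \eqref{lip} gives
\[ \Phi_{c+2d\eta}(f)-2\eta\leq\Phi_c(\tilde f)\leq\Phi_{c-2d\eta}(f)+2\eta. \]
So $\Phi_c$ is continuous at $f$, and the functional central limit theorem gives $\Phi_c(f^T)\to\Phi_c(W)$ in distribution. The Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LaP} bounds the variance of a square integrable functional by the expected integral, over the intensity measure, of the squared effect of adding one point. Here $0\leq Z\leq\Pi_1(T)$, and an extra point changes $Z$ by at most one. Hence $\Var Z\leq dT$ and $\Var\Phi_c(f^T)\leq d$. A tight sequence with bounded variances is bounded in $L^2$, so the means converge.
\end{proof}

\section{Power behavior near the origin}

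For a sublattice $j$ which is not dominant we define
\[ \alpha_j=\sup\{\theta\geq0:\ \E(a_j/a_1)^\theta\leq1\}\in[0,\infty]. \]
If the equation $\E(a_j/a_1)^\theta=1$ has a positive solution, then $\alpha_j$ is that solution. For $p=1$ this is the equation which determines the exponent in \cite{DS,DSS}. Since $a_j/a_1$ is not identically one, Jensen's inequality gives
\begin{equation} \label{strict}
 \E(a_j/a_1)^\theta<1, \qquad 0<\theta<\alpha_j.
\end{equation}
The dominant sublattices divide the others into $d$ groups. With $\delta_{d+1}=m+1$ we put
\[ I_i=\{j:\ \delta_i<j<\delta_{i+1}\}, \qquad \beta_i=\min_{j\in I_i}\alpha_j, \qquad 1\leq i\leq d, \]
where $\beta_i=\infty$ if $I_i$ is empty. We use the conventions $1/0=\infty$, $1/\infty=0$ and $\log0=-\infty$.

\begin{theorem} \label{thm:power}
Suppose that $d=1$, or that $d\geq2$ and the dominant sublattices are constant. Let
\begin{equation} \label{z}
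 z=\frac1{\beta_1}\quad\text{if } d=1, \qquad\qquad z=\sum_{i=1}^d\max\left(1,\frac1{\beta_i}\right)\quad\text{if } d\geq2.
\end{equation}
Then for every fixed $i\geq1$
\begin{equation} \label{gap}
 \lim_{K\to\infty}\frac{-\log x_{n_K,i}}{\log K}=z \quad\text{in probability},
\end{equation}
and
\begin{equation} \label{Fpower}
 \lim_{x\to0}\frac{\log F(x)}{\log x}=\frac1z.
\end{equation}
\end{theorem}

\begin{proof}
Multiplying all coefficients by a constant multiplies the zeros by that constant, so for $d\geq2$ we may assume that the dominant coefficients equal $1$. We first show that
\begin{equation} \label{nozero}
 \lim_{K\to\infty}\Prob(x_{n_K,1}\leq K^{-\zeta})=0, \qquad \zeta>z.
\end{equation}
\begin{description}
\item[Case 1:] $d=1$. We insert a bound for the ratios of neighboring polynomials into the recurrence (compare \cite[Section 3]{NVA}). Choose $1/\zeta<\theta<\beta_1$. By \eqref{strict} we have $b=\max_{j\geq2}\E(a_j/a_1)^\theta<1$, and in particular $\E a_1^{-\theta}<\infty$. Choose $\gamma>1$ with $\gamma^\theta b<1$, and put
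\[ A_l=\sum_{k=1}^lw(k,l)\gamma^{l-k}. \]
By \eqref{w}, $w(k,l)$ is a sum of at most $(l-k+1)^m$ terms, each with $\theta$th moment at most $b^{l-k}\E a_1^{-\theta}$. Minkowski's inequality (if $\theta\geq1$) or the subadditivity of $y^\theta$ (if $\theta<1$) gives $\sup_l\E A_l^\theta<\infty$.

Suppose that $K^{-\zeta}A_l\leq1-1/\gamma$ for all $l\leq K$, and let $0\leq x\leq K^{-\zeta}$. If $R_k(x)/R_{k-1}(x)\geq1/\gamma$ for $1\leq k<l$, then \eqref{subrec} gives
\[ \frac{R_l(x)}{R_{l-1}(x)}\geq1-xA_l\geq\frac1\gamma. \]
By induction $R_K$ has no zero in $[0,K^{-\zeta}]$. By Markov's inequality our assumption on the $A_l$ fails with probability $\mathcal O(K^{1-\zeta\theta})$, which proves \eqref{nozero}.

\item[Case 2:] $d\geq2$. Let $v_i(k,l)$ be the sum of $\prod_{r=k}^{l-1}a_{h_r}(r)$ over the nondecreasing sequences $h_k,\ldots,h_{l-1}$ in $I_i$, with $v_i(k,k)=1$, and let $U_i(k)=\sum_{l\geq k}v_i(k,l)$. A sequence in \eqref{w} consists of consecutive, possibly empty, pieces in $I_1,\{\delta_2\},I_2,\ldots,\{\delta_d\},I_d$. Hence
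\begin{equation} \label{wv}
 w(k,l)=\sum_{k=k_1\leq l_1\leq k_2\leq\cdots\leq k_d\leq l_d=l}\ \prod_{i=1}^dv_i(k_i,l_i).
\end{equation}
Differentiating \eqref{subrec} at $0$ we get
\[ \frac1{x_{n_K,1}}\leq-R_K'(0)=\sum_{1\leq k\leq l\leq K}w(k,l)\leq\prod_{i=1}^d\ \sum_{k=1}^KU_i(k). \]
If $0<\theta\leq1$ and $\theta<\beta_i$, then \eqref{strict} gives $\E U_i(k)^\theta\leq\sum_{r\geq0}(r+1)^mb^r$ for some $b<1$. So the $i$th factor has $\theta$th moment $\mathcal O(K)$, and for each $\eta>0$ it is at most $K^{1/\theta+\eta}$ with probability tending to one. The infimum of the admissible values of $1/\theta$ is $\max(1,1/\beta_i)$, and \eqref{nozero} follows.
\end{description}

Next we show that for every shift $s$
\begin{equation} \label{Vlarge}
 \lim_{\ell\to\infty}\Prob(V_\ell^{[s]}>\ell^\zeta)=1, \qquad \zeta<z.
\end{equation}
The probability depends only on $s$ modulo $m$. If the shifted sequence starts with a sublattice which is not dominant, then we take all $h_r$ in \eqref{w} equal to a dominant one. The law of large numbers then shows that $w(1,\ell)$, and hence $V_\ell^{[s]}$, grows exponentially. If the shifted sequence starts with a dominant sublattice, then it satisfies the hypotheses of the theorem with the same $z$. So it suffices to consider $s=0$.

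For $d=1$ choose $j$ with $\alpha_j=\beta_1$. For all $k\leq l\leq\ell$ we have
\[ V_\ell\geq w(k,l)\geq\frac1{a_1(l)}\prod_{r=k}^{l-1}\frac{a_j(r)}{a_1(r)}, \]
and \eqref{Vlarge} follows from Lemma \ref{lem:rare} below. For $d\geq2$ let $\ell'=\lfloor\ell/d\rfloor$, and keep only the terms of \eqref{wv} in which $k_i$ and $l_i$ belong to $((i-1)\ell',i\ell']$ for every $i$. Because $d\geq2$, these terms have $k\leq\ell'\leq l$, so
\[ V_\ell\geq\prod_{i=1}^d\ \sum_{(i-1)\ell'<k\leq l\leq i\ell'}v_i(k,l). \]
The terms with $k=l$ show that the $i$th factor is at least $\ell'$. If $\beta_i<1$, then Lemma \ref{lem:rare} shows that for each $\zeta_i<1/\beta_i$ it is at least $(\ell')^{\zeta_i}$ with probability tending to one. This proves \eqref{Vlarge}.

Now fix $i$ and $\zeta<z$, and apply Lemma \ref{lem:force} with $\ell=\lfloor K/(im)\rfloor-1$ and $x=K^{-\zeta}$. The number of shifts in that lemma does not depend on $K$. So \eqref{Vlarge}, with an exponent between $\zeta$ and $z$, gives $\Prob(N_K(K^{-\zeta})\geq i)\to1$. Together with \eqref{nozero} this is \eqref{gap}.

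Finally let $x\to0$. For $\zeta>z$ take $K=\lfloor x^{-1/\zeta}\rfloor$. Eventually $\Prob(N_K(x)\geq1)\leq1/2$, so \eqref{tail} gives $\E N_K(x)\leq2(p+1)$, and \eqref{mean} gives $F(x)\leq(3p+2)/K$. For $0<\zeta<z$ take $K=\lceil x^{-1/\zeta}\rceil$. Eventually $\Prob(N_K(x)\geq2p+2)\geq1/2$, and \eqref{mean} gives $F(x)\geq1/K$. These two bounds prove \eqref{Fpower}.
\end{proof}

Adding at most $p$ coefficients at one end of the chain changes the number of zeros in $(0,x]$ by at most one. Hence the limit \eqref{gap} holds for $i\geq3$ no matter on which sublattices the chain begins and ends.

The gap of the spin chain is $2\sqrt{x_{n,1}}$, so its dynamical exponent is $z/2$. Consider the situation of \cite{AHP2}: $p=2$, one sublattice has random couplings $\lambda_A$ with $\E\log\lambda_A<0$, and the other two have constant couplings $\lambda_B\leq\lambda_C=1$. Let $\alpha=\sup\{\theta\geq0:\E\lambda_A^{2\theta}\leq1\}$. Then
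\[ \frac z2=\frac1{2\alpha}\quad\text{if }\lambda_B<1, \qquad\qquad \frac z2=\max\left(1,\frac12+\frac1{2\alpha}\right)\quad\text{if }\lambda_B=1. \]
Thus the critical line keeps the exponent $1$ of the chain without disorder if and only if $\E\lambda_A^2\leq1$. Beyond this threshold the critical exponent exceeds that of the neighboring Griffiths phase by exactly $1/2$. Below the threshold one can say more, again for every $p$.

\begin{theorem} \label{thm:weak}
Suppose that $d\geq2$, that the dominant coefficients equal $1$, and that $\E a_j<1$ for all other sublattices. Let $C=\prod_j(1-\E a_j)^{-1}$, where the product is over these other sublattices. Then, almost surely,
\begin{equation} \label{MH}
 \lim_{K\to\infty}R_K(y/K^d)=\sum_{r=0}^\infty\frac{(-Cy)^r}{(dr)!}
\end{equation}
uniformly on compact sets of $\mathbb C$, and
\[ \lim_{x\to0}\frac{F(x)}{x^{1/d}}=\frac{C^{1/d}}{\pi}\sin\frac\pi d. \]
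\end{theorem}

\begin{proof}
By \eqref{subrec}, the coefficient of $(-x)^r$ in $R_K(x)$ is
\[ e_r=\sum_{1\leq k_1\leq l_1<k_2\leq l_2<\cdots<k_r\leq l_r\leq K}w(k_1,l_1)\cdots w(k_r,l_r). \]
Inserting \eqref{wv}, and putting $U_{h+d}=U_h$, we get
\[ e_r\leq\sum_{1\leq k_1\leq\cdots\leq k_{dr}\leq K}\ \prod_{h=1}^{dr}U_h(k_h). \]
The sequence $(U_i(k))_{k\geq1}$ is stationary and ergodic, with mean $\prod_{j\in I_i}(1-\E a_j)^{-1}$. By the ergodic theorem, the measure with masses $U_i(k)/K$ at the points $k/K$, $1\leq k\leq K$, converges weakly to this mean times Lebesgue measure on $[0,1]$, almost surely. Taking product measures gives $\limsup e_r/K^{dr}\leq C^r/(dr)!$. For a lower bound, fix an integer $b$, replace $U_i(k)$ by $\sum_{l=k}^{k+b}v_i(k,l)$, and restrict the sum by $k_{h+1}>k_h+b$ and $k_{dr}\leq K-b$. The same argument applies, and $b\to\infty$ gives $e_r/K^{dr}\to C^r/(dr)!$. The $e_r$ are elementary symmetric functions of positive numbers, so $e_r\leq e_1^r/r!$, and \eqref{MH} follows by dominated convergence.

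By Hurwitz's theorem the zeros of the limit function are positive. With $Cy=s^d$ this function equals
\[ \frac1d\sum_{\omega^d=-1}e^{\omega s}=\frac2d\,e^{s\cos(\pi/d)}\bigl(\cos(s\sin(\pi/d))+o(1)\bigr) \]
as $\operatorname{Re}s\to\infty$ with $|\operatorname{Im}s|\leq1$. By Rouch\'e's theorem it has $\pi^{-1}(Cy)^{1/d}\sin(\pi/d)+\mathcal O(1)$ zeros in $(0,y]$. If $y$ is not a zero and $K=\lfloor(y/x)^{1/d}\rfloor$, then $N_K(x)$ converges almost surely to this number as $x\to0$. Apply \eqref{transfer}, divide by $y^{1/d}$, and let $y\to\infty$.
\end{proof}

We still have to prove the estimate for rare stretches of large coefficients that was used in Theorem \ref{thm:power}. It is a standard argument of Erd\H{o}s--R\'enyi type \cite{ER}.

\begin{lemma} \label{lem:rare}
Let $j$ be a sublattice which is not dominant, let $\zeta<1/\alpha_j$, and let $A$ be such that $\Prob(a_1\leq A)>0$. With probability tending to one as $\ell\to\infty$, there are $1\leq k\leq l\leq\ell$ with
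\[ \prod_{r=k}^{l-1}\frac{a_j(r)}{a_1(r)}\geq\ell^\zeta \qquad\text{and}\qquad a_1(l)\leq A. \]
\end{lemma}

\begin{proof}
For $\zeta\leq0$ one can take $k=l$, so let $\zeta>0$. Put $X_r=\log(a_j(r)/a_1(r))$, $\Lambda(\theta)=\log\E e^{\theta X_1}$ and $\Lambda^*(v)=\sup_\theta(\theta v-\Lambda(\theta))$. The function $\Lambda$ is convex and lower semicontinuous, and $1/\zeta>\alpha_j$, so
\[ 0<\Lambda(1/\zeta)=\sup_v\bigl(v/\zeta-\Lambda^*(v)\bigr). \]
Hence $\Lambda^*(v)<v/\zeta$ for some $v$, and $v>0$ because $\Lambda^*\geq0$. Cram\'er's theorem on the real line, which requires no moment condition \cite[Corollary 2.2.19]{DZ}, gives
\[ \liminf_{h\to\infty}\frac1h\log\Prob(X_1+\cdots+X_h\geq vh)\geq-\Lambda^*(v). \]
Take $h=\lceil\zeta v^{-1}\log\ell\rceil$. There is an $\eta<1$ such that, for large $\ell$, a given pair with $l=k+h$ has both required properties with probability at least $\ell^{-\eta}$. There are $\lfloor\ell/(h+1)\rfloor$ such pairs which depend on disjoint sets of cells, and the probability that all of them fail tends to zero.
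\end{proof}

\section{Concluding remarks}
When the $\log a_j$ have finite variance, Theorems \ref{thm:dyson} and \ref{thm:power} cover every choice of the $p+1$ distributions, and they establish the spectral part of the phase diagram proposed in \cite{AHP2}. The predictions of that paper about correlation functions involve the eigenvectors and are not treated here. Two questions about the zeros also remain. Outside the range of Theorem \ref{thm:weak} we have found only the exponent of the power law, and one may expect logarithmic factors when some $\beta_i$ equals $1$ (for $d\geq 2$) or is attained by several sublattices. Secondly, we have no closed form for $\kappa$ when $d\geq3$ and the variances are different. The proof of Lemma \ref{lem:queue} relates this constant to the loss of throughput in a closed cycle of queues, so for $d=3$ the analysis of reflected Brownian motion in a triangle by Schwerer and Van Mieghem \cite{SVM} should be relevant.

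\begin{thebibliography}{99}
\bibitem{AT} R.J. Adler, J.E. Taylor,
\textit{Random Fields and Geometry}, Springer, New York, 2007.
\bibitem{AHP1} F.C. Alcaraz, J.A. Hoyos, R.A. Pimenta,
\textit{Powerful method to evaluate the mass gaps of free-particle quantum critical systems},
Phys.\ Rev.\ B \textbf{104} (2021), 174206.
\bibitem{AHP2} F.C. Alcaraz, J.A. Hoyos, R.A. Pimenta,
\textit{Random free-fermion quantum spin chain with multispin interactions},
Phys.\ Rev.\ B \textbf{108} (2023), 214413.
\bibitem{AP} F.C. Alcaraz, R.A. Pimenta,
\textit{Free fermionic and parafermionic quantum spin chains with multispin interactions},
Phys.\ Rev.\ B \textbf{102} (2020), 121101.
\bibitem{DL} S. Delvaux, A. L\'opez Garc\'{\i}a,
\textit{High order three-term recursions, Riemann--Hilbert minors and Nikishin systems on star-like sets},
arXiv:1202.4000.
\bibitem{DZ} A. Dembo, O. Zeitouni,
\textit{Large Deviations Techniques and Applications}, second edition, Springer, New York, 1998.
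\bibitem{DSS} J. De Moor, C. Sadel, H. Schulz-Baldes,
\textit{Footprint of a topological phase transition on the density of states},
arXiv:2303.09816.
\bibitem{DS} F. Dorsch, H. Schulz-Baldes,
\textit{Pseudo-gaps for random hopping models},
arXiv:1907.11492.
\bibitem{Dyson} F.J. Dyson,
\textit{The dynamics of a disordered linear chain},
Phys.\ Rev.\ \textbf{92} (1953), 1331--1338.
\bibitem{EV} M. Eiermann, R.S. Varga,
\textit{Zeros and local extreme points of Faber polynomials associated with hypocycloidal domains},
Electron.\ Trans.\ Numer.\ Anal.\ \textbf{1} (1993), 49--71.
\bibitem{ER} P. Erd\H{o}s, A. R\'enyi,
\textit{On a new law of large numbers},
J. Analyse Math.\ \textbf{23} (1970), 103--111.
\bibitem{Fendley} P. Fendley,
\textit{Free fermions in disguise},
J. Phys.\ A \textbf{52} (2019), 335002.
\bibitem{Fisher} D.S. Fisher,
\textit{Critical behavior of random transverse-field Ising spin chains},
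Phys.\ Rev.\ B \textbf{51} (1995), 6411--6461.
\bibitem{FY} D.S. Fisher, A.P. Young,
\textit{Distributions of gaps and end-to-end correlations in random transverse-field Ising spin chains},
Phys.\ Rev.\ B \textbf{58} (1998), 9131--9141.
\bibitem{GW} P.W. Glynn, W. Whitt,
\textit{Departures from many queues in series},
Ann.\ Appl.\ Probab.\ \textbf{1} (1991), 546--572.
\bibitem{GN} W.J. Gordon, G.F. Newell,
\textit{Closed queuing systems with exponential servers},
Oper.\ Res.\ \textbf{15} (1967), 254--265.
\bibitem{KV} M. Kotowski, B. Vir\'ag,
\textit{Dyson's spike for random Schroedinger operators and Novikov--Shubin invariants of groups},
Comm.\ Math.\ Phys.\ \textbf{352} (2017), 905--933.
\bibitem{LaP} G. Last, M. Penrose,
\textit{Lectures on the Poisson Process}, Cambridge University Press, 2018.
\bibitem{LP} A. L\'opez-Garc\'{\i}a, V.A. Prokhorov,
\textit{Characteristic polynomials of random banded Hessenberg matrices and Hermite--Pad\'e approximation},
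arXiv:2104.03456.
\bibitem{LVA} A. Loureiro, W. Van Assche,
\textit{Ratio and limiting zero distribution asymptotics for symmetric multiple orthogonal polynomials},
arXiv:2609.02801.
\bibitem{NVA} F. Ndayiragije, W. Van Assche,
\textit{Asymptotics for the ratio and the zeros of multiple Charlier polynomials},
J. Approx.\ Theory \textbf{164} (2012), 823--840.
\bibitem{SVM} E. Schwerer, J.A. Van Mieghem,
\textit{Brownian models of closed queueing networks: explicit solutions for balanced three-station systems},
Ann.\ Appl.\ Probab.\ \textbf{4} (1994), 448--477.
\end{thebibliography}
\end{document}
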